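\documentclass[a4paper,english,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Three Points Suffice in the Planar Discrete Voronoi Game}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Voronoi games, weak epsilon-nets, Condorcet winning sets, piercing convex sets}

\usepackage{xspace}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\eps}{\varepsilon}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pone}{$\mathcal{P}$\xspace}
\newcommand{\Ptwo}{$\mathcal{Q}$\xspace}
\newcommand{\etal}{\emph{et~al.}\xspace}
\newcommand{\fa}{($\F$.1)\xspace}
\newcommand{\fb}{($\F$.2)\xspace}
\newcommand{\fc}{($\F$.3)\xspace}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

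\begin{document}

\maketitle

\begin{abstract}
In the one-round discrete Voronoi game in the plane, player \Pone commits to $k$ points,
player \Ptwo answers with one point, and each of $n$ voters goes to the owner of the nearest point.
De~Berg and van Wordragen showed that four points secure half of the voters for \Pone, and asked
whether fewer points are enough. We prove that three points are enough, under every norm.
This follows from a theorem on weak $\eps$-nets: for every weighted point set in the plane there
are three points that pierce all convex sets holding more than half of the weight.
Since two points cannot always do this, the worst-case size of a weak $\frac12$-net for convex
ranges is exactly three. The best previous threshold for three points was the $\frac{8}{15}$ of
Mustafa and Ray. As a further consequence, every election in the Euclidean plane has a
Condorcet winning set of at most three candidates, where the previous bound was four.
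\end{abstract}

\section{Introduction}\label{sec:intro}

\subparagraph{Background and motivation.}
The \emph{one-round discrete Voronoi game} is played on a set $V$ of $n$ points in $\Reals^2$,
called voters. Player \Pone moves first and chooses a set of $k$ points. Player \Ptwo sees this
set and replies, in the version we consider, with a single point~$q$. A voter goes to \Ptwo if it
is strictly closer to $q$ than to each point of \Pone, and to \Pone otherwise. The game was first
studied on the line by Banik~\etal~\cite{BBD13}. The basic combinatorial question is how many
points \Pone needs in order to keep half of the voters, wherever the voters are located.
\medskip

The same question arises in social choice. Suppose that both players must pick their points from
a given finite set of candidates. A set of candidates is a \emph{Condorcet winning set}~\cite{ELS15}
if no other candidate is preferred to all of its members by more than half of the voters.
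Condorcet's paradox shows that one candidate need not be enough, so one asks for the smallest
size that always is.

Both questions are tied to piercing convex sets. Let the points of $V$ carry non-negative weights
that sum to~1. A \emph{weak $\eps$-net for convex ranges} is a set $N\subset\Reals^2$ such that
every convex set disjoint from $N$ holds weight at most~$\eps$. Let $\eps_k$ be the smallest
$\eps$ such that every weighted planar point set has such a net with at most $k$ points.
The Voronoi cell of $q$ is convex and contains no point of \Pone, so by playing a net \Pone keeps
$(1-\eps_k)n$ voters~\cite{BCMS16}.

\subparagraph{Previous work.}
The centerpoint theorem says that $\eps_1=2/3$, and with one point \Pone can in general keep only a
third of the voters~\cite{CRRS06}. Nets of small constant size were investigated by
Aronov~\etal~\cite{AAH09}. Mustafa and Ray~\cite{MR09} proved that $\eps_2=4/7$ and
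$\eps_3\leq 8/15$. Their bounds first drop below $1/2$ at $k=5$, which gave
Banik~\etal~\cite{BCMS16} a five-point strategy for keeping half of the voters.
De~Berg and van Wordragen~\cite{BW26} then proved $\eps_4\leq 1/2$, using a partition of the plane
by three concurrent lines. As their main open problem they asked whether \Pone can always keep
half of the voters with fewer than four points.
\medskip

For arbitrary preferences, Charikar~\etal~\cite{CLRVW25} showed that a Condorcet winning set of
size six always exists, and Song~\etal~\cite{SNL26} lowered this to five.
Lassota~\etal~\cite{LVS24} obtained size four in the plane under the $L_1$- and $L_\infty$-metric,
and asked about the Euclidean plane. De~Azevedo and Hennebelle~\cite{AH26} showed that bounds on
$\eps_k$ carry over to Euclidean elections, and to the Voronoi game under any norm.
This gives the bound four in both settings.
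\medskip

A family of sets has the \emph{$(p,q)$-property} if among any $p$ of its members some $q$ have a
common point; see Alon and Kleitman~\cite{AK92}. The convex sets that hold more than half of the
weight have the $(4,3)$-property. Finite planar convex families with this property were shown to
be pierceable by 13 points by Kleitman~\etal~\cite{KGT01}, and by nine points by
McGinnis~\cite{McG22}. Very recently Lee~\cite{Lee26} proved that four points suffice and that four
can be necessary. The $(4,3)$-property by itself therefore cannot give a net of size three.

\subparagraph{Our results.}
\begin{table}[t]
    \centering
    \begin{tabular}{l|c|c|c}
        problem in $\Reals^2$ & lower bound & previous upper bound & this paper \\ \hline
        weak $\frac12$-net for convex ranges & 3~\cite{MR09} & 4~\cite{BW26} & 3 \\[0.5mm]
        Voronoi game, $L_2$-metric & 2~\cite{CRRS06} & 4~\cite{BW26} & 3 \\[0.5mm]
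        Voronoi game, worst-case norm & 2~\cite{CRRS06} & 4~\cite{AH26} & 3 \\[0.5mm]
        Condorcet winning set, $L_2$-metric & 2~\cite{AH26} & 4~\cite{AH26} & 3
    \end{tabular}
    \vspace*{2mm}
    \caption{The number of points needed in the worst case to hold every convex range, or every
    challenger, to at most half of the voters.}
    \label{tab:results}
\end{table}
We prove that $\eps_3\leq 1/2$ (Theorem~\ref{thm:net}). Because $\eps_2>1/2$, this determines the
worst-case size of a weak $\frac12$-net exactly. It also answers the question of De~Berg and van
Wordragen; see Table~\ref{tab:results}. We make no assumption on general position or on the parity
of~$n$. In fact we prove a piercing theorem in which no weights appear: pairwise intersecting
convex sets in the plane that have both the $(4,3)$- and the $(6,4)$-property can be pierced by
three points (Theorem~\ref{thm:pierce}).

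The proof does not construct the net from a partition of the point set, as the earlier proofs do.
It assumes that every placement of three points misses some set of the family. Three sets that
intersect pairwise but have no common point surround a hole. We look at holes that contain exactly
two of the three points, and call the index of the remaining point the \emph{type} of the hole.
In Section~\ref{sec:winding} we show that six sets of the family never form holes of all three
types. In Section~\ref{sec:net} we let the three points move through the six-dimensional space of
all placements. Using the cyclic symmetry of this space and a count modulo~3, we show that six such
sets would have to occur. Section~\ref{sec:strategies} derives the strategies for~\Pone.
\medskip

Several ingredients have precedents. Labelling each placement by a set that it misses is the usual
start of topological piercing arguments~\cite{Tar95,Kai97,McG22}. The sign of the winding numbers
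we use is the orientation of three pairwise intersecting convex sets studied by
\'Agoston~\etal~\cite{ADKP22}. The sequence of chains in the proof of Theorem~\ref{thm:pierce} is a
standard device from Smith theory and from Borsuk--Ulam type theorems for cyclic
groups~\cite{Smi38,Dol83,Mat03}.

\section{Winding numbers of convex ranges}\label{sec:winding}

We call a finite family $\F$ of non-empty compact convex sets in $\Reals^2$ a
\emph{majority family} if it has the following properties.
\begin{description}
\item[\fa] Any two members intersect.
\item[\fb] Among any four distinct members, some three have a common point.
\item[\fc] Among any six distinct members, some four have a common point.
\end{description}
By \fa, property \fb also holds for a list of four members with repetitions. The name is explained
by the next observation.

\begin{observation}\label{obs:majority}
Let $V$ be a finite weighted point set of total weight~1. The convex hulls of the subsets of $V$
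of weight more than $1/2$ form a majority family.
\end{observation}
\begin{proof}
Take $m\in\{2,4,6\}$ of these hulls. The weights they hold add up to more than $m/2$, so some
point of $V$ lies in more than $m/2$ of them.
\end{proof}

\subparagraph{The winding vector of a triple.}
Let $\F$ be a majority family. For all $A,B\in\F$, including $A=B$, fix a point
$x_{AB}=x_{BA}\in A\cap B$. Let $\gamma_{AB}:[0,1]\to A\cup B$ be the path that runs linearly from
$x_{AA}$ to $x_{AB}$ on $[0,\frac12]$, and from $x_{AB}$ to $x_{BB}$ on $[\frac12,1]$.
Then $\gamma_{BA}(t)=\gamma_{AB}(1-t)$.

A \emph{placement} is an ordered triple $P=(p_0,p_1,p_2)$ of points in the plane, which are allowed
to coincide. Its indices are taken in $\Z_3$. We fix a placement $P$ for the rest of this section,
and we call a member of $\F$ \emph{free} if it contains none of the three points. For free sets $A$
and $B$, let $\theta(A,B)\in\Reals^3$ be the vector whose $i$-th entry is the total change in the
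argument of $\gamma_{AB}(t)-p_i$, divided by $2\pi$. Thus $\theta(B,A)=-\theta(A,B)$.
The \emph{winding vector} of three free sets is
\[
   w(A,B,C) := \theta(A,B)+\theta(B,C)+\theta(C,A)\ \in\ \Z^3 .
\]
Its $i$-th entry is the winding number around $p_i$ of the closed path
$\gamma_{AB}\gamma_{BC}\gamma_{CA}$. Permuting $A,B,C$ multiplies $w$ by the sign of the
permutation. Expanding the definition shows that any four free sets satisfy
\begin{equation}\label{eq:cocycle}
   w(B,C,D)-w(A,C,D)+w(A,B,D)-w(A,B,C)=0 .
\end{equation}
We call a vector \emph{simple} if it lies in $\{0,1\}^3\cup\{0,-1\}^3$. The zero vector is simple,
and so is the negative of a simple vector.

\begin{lemma}\label{lem:simple}
Let $A,B,C$ be free sets. Then $w(A,B,C)$ is simple, and its $i$-th entry is non-zero only if $p_i$
lies in the triangle $x_{AB}x_{BC}x_{CA}$. If $A\cap B\cap C\neq\emptyset$, then $w(A,B,C)=0$.
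\end{lemma}
\begin{proof}
The part of the closed path that runs from $x_{AB}$ via $x_{BB}$ to $x_{BC}$ lies in~$B$. Since $B$
is convex and free, we can straighten this part without changing any winding number. After doing
the same in $A$ and in $C$, we are left with the boundary of the triangle $x_{AB}x_{BC}x_{CA}$.
Its winding number is zero at all points outside the triangle, and has one common value, $1$ or
$-1$, at all interior points. This proves the first statement.

If the three sets have a common point, then their union is star-shaped. The closed path can then be
contracted inside the union, which contains no~$p_i$.
\end{proof}

\subparagraph{Types.}
A simple vector has \emph{type $i$} if its $i$-th entry is zero and its other two entries are
non-zero. All other simple vectors have no type. A triple of free sets has type $i$ if its winding
vector has type~$i$; this does not depend on the order of the three sets. By
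Lemma~\ref{lem:simple} and \fa, the sets in a triple that has a type are distinct and have no
common point.

\begin{observation}\label{obs:sum}
The sum of two vectors of different types is not simple.
\end{observation}
Indeed, $(0,1,1)+(1,0,1)$ has an entry~2, and $(0,1,1)-(1,0,1)$ has entries of both signs. The other
cases are symmetric. This gives our basic restriction on triples of different types.

\begin{lemma}\label{lem:five}
Let $Z,A,A',B,B'$ be free sets, not necessarily distinct, such that the triples $(Z,A,A')$ and
$(Z,B,B')$ have different types. Then at most one of the following holds:
\[
  \mathrm{(a)}\ Z\cap A\cap B\neq\emptyset, \qquad
  \mathrm{(b)}\ Z\cap A'\cap B'\neq\emptyset, \qquad
  \mathrm{(c)}\ A\cap A'\cap B\cap B'\neq\emptyset .
\]
\end{lemma}
\begin{proof}
Define $s:=\theta(A,A')+\theta(A',B')+\theta(B',B)+\theta(B,A)$. Splitting this four-cycle along
either of its diagonals gives
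\[
   s \;=\; w(A,A',B')+w(A,B',B) \;=\; w(A,A',B)+w(A',B',B).
\]
Each choice of three of the sets $A,A',B,B'$ occurs here once. By \fb one of these four winding
vectors is zero, so $s$ equals a single winding vector and is simple. Moreover, (c) implies $s=0$.

We also have $s=w(Z,A,A')+w(Z,A',B')+w(Z,B',B)+w(Z,B,A)$, since the terms $\theta$ that involve
$Z$ cancel in pairs. Hence
\[
   w(Z,A,A')+w(Z,B',B) \;=\; s-w(Z,A',B')-w(Z,B,A).
\]
The left-hand side is not simple, by Observation~\ref{obs:sum}. The three terms on the right are
simple, and they vanish under (c), (b) and (a), respectively. If two of the conditions held, the
right-hand side would be simple.
\end{proof}

\begin{lemma}\label{lem:four}
Two triples of different types have at most one set in common.
\end{lemma}
\begin{proof}
Suppose that $(Z,A,A')$ and $(Z,A,B')$ have different types, and apply Lemma~\ref{lem:five} with
$B=A$. Condition~(a) holds by \fa. By \fb, three of the sets $Z,A,A',B'$ have a common point. These
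cannot be $Z,A,A'$ or $Z,A,B'$. So they are $Z,A',B'$, which gives~(b), or $A,A',B'$, which
gives~(c). Either way Lemma~\ref{lem:five} is contradicted.
\end{proof}

We come to the main lemma of this section. It is the only place where \fc is used.

\begin{lemma}\label{lem:six}
A collection of at most six free sets does not contain triples of all three types.
\end{lemma}
\begin{proof}
Suppose that it contains triples $X_0,X_1,X_2$ of three different types. By Lemma~\ref{lem:four}
and inclusion--exclusion,
\[
  6 \;\geq\; |X_0\cup X_1\cup X_2| \;=\; 9-\sum_{i<j}|X_i\cap X_j|+|X_0\cap X_1\cap X_2| \;\geq\; 6 .
\]
So any two of the triples share exactly one set, and no set belongs to all three. We can therefore
name the six distinct sets such that
\[
   X_0=\{S_0,E_1,E_2\},\qquad X_1=\{S_1,E_0,E_2\},\qquad X_2=\{S_2,E_0,E_1\}.
\]
By \fc, four of the six sets have a common point, and these four do not contain any~$X_i$.
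Thus they include at most two of the sets $E_i$. If they include $E_i$ and $E_j$, then the other
two must be $S_i$ and $S_j$. If they include only one, then the other three are $S_0,S_1,S_2$.
Up to renumbering, this leaves two cases:
\[
  \mbox{Case~I: } S_1\cap S_2\cap E_1\cap E_2\neq\emptyset, \qquad\quad
  \mbox{Case~II: } S_0\cap S_1\cap S_2\cap E_0\neq\emptyset .
\]
Apply Lemma~\ref{lem:five} to $X_1$ and $X_2$, with $Z=E_0$, $(A,A')=(S_1,E_2)$ and
$(B,B')=(S_2,E_1)$. Condition~(c) holds in Case~I and condition~(a) holds in Case~II. In both cases
(b) must fail, that is, $E_0\cap E_1\cap E_2=\emptyset$.

By \fb, three of the sets $S_0,E_0,E_1,E_2$ have a common point. They are neither $E_0,E_1,E_2$ nor
the members of~$X_0$, so they include both $S_0$ and~$E_0$. Both cases are symmetric in the indices
1 and~2, so we may assume that
\begin{equation}\label{eq:see}
   S_0\cap E_0\cap E_1\neq\emptyset .
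\end{equation}
\emph{Case~I.}
Apply Lemma~\ref{lem:five} to $X_0$ and $X_2$, with $Z=E_1$, $(A,A')=(S_0,E_2)$ and
$(B,B')=(E_0,S_2)$. Condition~(a) is~\eqref{eq:see}. Condition~(b) says that
$E_1\cap E_2\cap S_2\neq\emptyset$, which is true in Case~I. This is a contradiction.
\\[2mm]
\emph{Case~II.}
We have $w(S_0,E_0,E_1)=0$ by~\eqref{eq:see}, and $w(S_0,E_0,S_2)=0$ by the assumption of this case.
Equation~\eqref{eq:cocycle} for the sets $S_0,E_0,E_1,S_2$ then gives
$w(S_0,E_1,S_2)=w(E_0,E_1,S_2)$. So the triple $\{S_0,E_1,S_2\}$ has the same type as~$X_2$.
But it shares two sets with $X_0$, which contradicts Lemma~\ref{lem:four}.
\end{proof}

\section{A \texorpdfstring{$\frac12$}{1/2}-net of size three for convex ranges}\label{sec:net}

In this section we prove that every majority family can be pierced by three points. We argue by
contradiction: until the end of the proof of Theorem~\ref{thm:pierce}, we assume that $\F$ is a
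majority family for which every placement has a free set. Let $D$ be a closed disk, centered at the
origin, that contains all members of~$\F$.

\subparagraph{Labelling the placements.}
Let $X:=(\Reals^2)^3=\Reals^6$ be the space of placements, and let
$\rho(p_0,p_1,p_2):=(p_2,p_0,p_1)$ be the cyclic shift. It is an isometry of $X$ of order three that
moves the point with index $i$ to index $i+1$. The function
\[
   h(P) := \max_{C\in\F}\ \min_{i\in\Z_3}\ \dist(p_i,C)
\]
is continuous and positive, so it has a positive minimum $\eta$ on the compact set~$D^3$.
Replacing a point by its nearest point in $D$ does not increase its distance to any member of~$\F$.
Hence $h\geq\eta$ on all of~$X$. Fix an order on $\F$, and define the \emph{label} of $P$ to be the
first member that attains the maximum in~$h(P)$. Note that $P$ and $\rho P$ have the same label.

We use singular chains with integer coefficients. A singular simplex in $X$ is \emph{small} if its
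image is contained in an open ball of radius $\eta/2$. The labels of a small simplex $\tau$ are the
labels of its vertices, in their order. Each of them is free for every placement in the image
of~$\tau$. The winding vector of three labels is thus defined on this whole image. Being continuous
and integer-valued, it is constant there. In particular, it does not change when we pass to a face
of $\tau$ that still has the three corresponding vertices.

Let $T(\tau)\subseteq\Z_3$ be the set of types that occur among the triples of labels of~$\tau$.

\begin{observation}\label{obs:types}
Let $\tau$ be a small simplex.
\begin{enumerate}[(i)]
\item If $\tau'$ is a face of $\tau$, then $T(\tau')\subseteq T(\tau)$.
\item $T(\rho\tau)=\{i+1 : i\in T(\tau)\}$.
\item If $\dim\tau\leq 3$ then $|T(\tau)|\leq 1$, and if $\dim\tau\leq 5$ then $|T(\tau)|\leq 2$.
\end{enumerate}
\end{observation}
Part~(ii) holds because $\rho$ keeps the labels and shifts the entries of the winding vectors.
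Part~(iii) follows from Lemmas~\ref{lem:four} and~\ref{lem:six}, as $\tau$ has at most four or at
most six labels, respectively.

\subparagraph{Counting holes by type.}
We now define integer-valued cochains on the small simplices. For a cochain $f$ we write
$\delta f(z):=f(\partial z)$. For a small 2-simplex $\tau$, let $w(\tau)$ be the winding vector of
its three labels, and define
\[
  \varphi(\tau) := \begin{cases}
      1 & \mbox{if } w(\tau)=(1,1,1),\\
     -1 & \mbox{if } w(\tau)=(-1,-1,-1),\\
      0 & \mbox{otherwise.}
  \end{cases}
\]
So $\varphi$ counts, with signs, the holes that contain all three points. Its coboundary can be
non-zero only where a hole contains exactly two points.

\begin{lemma}\label{lem:closed}
If $\tau$ is a small 3-simplex with $T(\tau)=\emptyset$, then $\delta\varphi(\tau)=0$.
\end{lemma}
\begin{proof}
Let $\tau_j$ be the face of $\tau$ that omits vertex~$j$, and let $u_j:=(-1)^j w(\tau_j)$ for
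$j=0,\dots,3$. Then $\delta\varphi(\tau)$ is the number of vectors $u_j$ equal to $(1,1,1)$ minus the
number equal to $(-1,-1,-1)$. The four vectors sum to zero by~\eqref{eq:cocycle}, and at least one
of them is zero by \fb. Since no $u_j$ has a type, every non-zero $u_j$ has one or three non-zero
entries, and hence an odd sum of entries. The number of non-zero $u_j$ is therefore even. So either
all $u_j$ vanish, or exactly two are non-zero and these two are opposite. In both cases
$\delta\varphi(\tau)=0$.
\end{proof}

For $i\in\Z_3$ we define a 3-cochain $\alpha_i$ and a 4-cochain $\beta_i$ by
\[
  \alpha_i(\tau) := \begin{cases}
      \delta\varphi(\tau) & \mbox{if } T(\tau)=\{i\},\\
      0 & \mbox{otherwise,}
  \end{cases}
  \qquad\quad
  \beta_i(\tau) := \begin{cases}
      \delta\alpha_i(\tau) & \mbox{if } T(\tau)=\{i,i+1\},\\
      0 & \mbox{otherwise.}
  \end{cases}
\]
We have $\varphi(\rho\tau)=\varphi(\tau)$. Together with Observation~\ref{obs:types}(ii) this gives
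\begin{equation}\label{eq:equivariant}
   \alpha_i(\rho\tau)=\alpha_{i-1}(\tau) \qquad\mbox{and}\qquad \beta_i(\rho\tau)=\beta_{i-1}(\tau).
\end{equation}

\begin{lemma}\label{lem:identities}
For all $i\in\Z_3$,
\[
   \delta\varphi=\alpha_0+\alpha_1+\alpha_2, \qquad
   \delta\alpha_i=\beta_i-\beta_{i-1}, \qquad
   \delta\beta_i=0 .
\]
\end{lemma}
\begin{proof}
The first identity follows from Lemma~\ref{lem:closed}, because $|T(\tau)|\leq 1$ for every small
3-simplex.

For the second identity, let $\tau$ be a small 4-simplex. By the first identity,
$\delta\alpha_0(\tau)+\delta\alpha_1(\tau)+\delta\alpha_2(\tau)=0$. If $j\notin T(\tau)$, then
$\alpha_j$ vanishes on every facet of $\tau$, and so $\delta\alpha_j(\tau)=0$. There are two cases.
\begin{itemize}
\item If $|T(\tau)|\leq 1$, then two of the numbers $\delta\alpha_j(\tau)$ are zero, and hence so is
      the third. All $\beta_j(\tau)$ are zero as well.
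\item Otherwise $T(\tau)=\{j,j+1\}$ for a unique $j\in\Z_3$. Then
      $\delta\alpha_j(\tau)=\beta_j(\tau)$ and $\delta\alpha_{j+2}(\tau)=0$, so
      $\delta\alpha_{j+1}(\tau)=-\beta_j(\tau)$. Moreover, $\beta_{j+1}(\tau)=\beta_{j+2}(\tau)=0$.
\end{itemize}
In both cases the second identity holds on $\tau$ for all three values of~$i$.

Applying $\delta$ to the second identity gives $\delta\beta_0=\delta\beta_1=\delta\beta_2$.
Let $\tau$ be a small 5-simplex. By Observation~\ref{obs:types}(iii) there is some
$j\notin T(\tau)$. Then $\beta_j$ vanishes on every facet of~$\tau$, so $\delta\beta_j(\tau)=0$.
This proves the third identity.
\end{proof}

\subparagraph{Placements far away and placements on the diagonal.}
Let $U:=X\setminus D^3$ be the set of placements with at least one point outside~$D$. It is open
and invariant under~$\rho$. By Lemma~\ref{lem:simple}, a point outside $D$ contributes a zero entry
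to every winding vector. Hence $\varphi$ vanishes on all small 2-simplices in~$U$. It follows that
$\alpha_i$ and $\beta_i$ vanish on the small simplices in $U$ too.

Let $K_*$ be the complex of small chains in $X$ modulo the small chains in~$U$. The shift $\rho$
acts on $K_*$, and we have just seen that $\varphi$, $\alpha_i$ and $\beta_i$ are well defined on it.
For any open cover of a space, the singular simplices that lie inside a member of the cover generate
a subcomplex whose inclusion induces an isomorphism on homology~\cite[Proposition~2.21]{Hat02}.
Applying this to $X$ and to $U$, and using the five lemma, we see that $K_*$ has the homology of
the pair $(X,U)$. The space $X$ is contractible. The space $U$ is the complement of a convex body
in $\Reals^6$, so it is homotopy equivalent to the sphere~$S^5$. We conclude the following.

\begin{observation}\label{obs:acyclic}
For $m\leq 5$, every $m$-cycle in $K_*$ is a boundary.
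\end{observation}

The last ingredient comes from the placements whose three points coincide.

\begin{lemma}\label{lem:diagonal}
There is a 2-cycle $z_2$ in $K_*$ with $\rho z_2=z_2$ and $\varphi(z_2)=1$.
\end{lemma}
\begin{proof}
Identify each point $p\in\Reals^2$ with the placement $(p,p,p)$. Take a square $R$ that contains
$D$ in its interior, and triangulate it so finely that all triangles are small. Order the vertices
of the triangulation, which turns each triangle into a singular simplex. Let $z_2$ be the sum of
these simplices, with coefficient $1$ if the vertices are in counterclockwise order and $-1$
otherwise. The boundary of this chain lies on the boundary of~$R$, and hence in~$U$. So $z_2$ is a
cycle in $K_*$, and it is fixed by~$\rho$.

To compute $\varphi(z_2)$ we define a vector field $g$ on the edges of the triangulation. On an edge
from $p$ to $p'$, whose endpoints have labels $A$ and $B$, we put
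\[
   g\big((1-t)p+tp'\big) := \gamma_{AB}(t)-\big((1-t)p+tp'\big) \qquad\mbox{for } 0\leq t\leq 1 .
\]
This does not depend on the direction of the edge, and it is continuous at the vertices.
It is nowhere zero, because the edge is disjoint from $A\cup B$.

Consider a triangle $\tau$ whose vertices have labels $A,B,C$, and let $p$ be its first vertex.
The triangle is disjoint from $A\cup B\cup C$, so we can contract its boundary to $p$ in the second
term of $g$ without creating a zero. Thus the winding number of $g$ along $\partial\tau$ equals the
winding number of $\gamma_{AB}\gamma_{BC}\gamma_{CA}$ around~$p$. On the diagonal all three entries
of $w(\tau)$ are equal to this number, so it is $\varphi(\tau)$.

When we sum over all triangles the interior edges cancel. Hence $\varphi(z_2)$ is the winding number
of $g$ along the counterclockwise boundary of~$R$. There $g(x)$ has the form $y-x$ with $y\in D$
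and $x\notin D$. Scaling $y$ to the origin deforms $g$, without zeros, into the field
$x\mapsto -x$, which has winding number~1.
\end{proof}

We can now prove the piercing theorem.

\begin{theorem}\label{thm:pierce}
Let $\F$ be a finite family of non-empty, pairwise intersecting, compact convex sets in $\Reals^2$
with the $(4,3)$-property and the $(6,4)$-property. Then there are three points such that every
member of $\F$ contains at least one of them.
\end{theorem}
\begin{proof}
Suppose not, so that the constructions above apply, and let $z_2$ be the cycle from
Lemma~\ref{lem:diagonal}. Using Observation~\ref{obs:acyclic} three times, we choose chains
$z_3,z_4,z_5$ in $K_*$ with
\[
   \partial z_3=z_2, \qquad
   \partial z_4=z_3-\rho z_3, \qquad
   \partial z_5=z_4+\rho z_4+\rho^2 z_4 .
\]
The second right-hand side is a cycle because $\rho z_2=z_2$, and the third is a cycle because
$(1+\rho+\rho^2)(1-\rho)=0$. Define the integers $a_i:=\alpha_i(z_3)$ and $b_i:=\beta_i(z_4)$.
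By Lemma~\ref{lem:identities} and~\eqref{eq:equivariant},
\begin{align*}
   a_0+a_1+a_2 &= \delta\varphi(z_3) = \varphi(z_2) = 1,\\
   b_0+b_1+b_2 &= \beta_0(z_4+\rho z_4+\rho^2 z_4) = \delta\beta_0(z_5) = 0,\\
   b_i-b_{i-1} &= \delta\alpha_i(z_4) = \alpha_i(z_3-\rho z_3) = a_i-a_{i-1}.
\end{align*}
The third line says that $a_i-b_i$ does not depend on~$i$. Subtracting the second line from the
first then gives $3(a_0-b_0)=1$, which is impossible for integers.
\end{proof}

\begin{theorem}\label{thm:net}
Every weighted point set in $\Reals^2$ has a weak $\frac12$-net for convex ranges with at most three
points; that is, $\eps_3\leq\frac12$. The number three cannot be lowered.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:pierce} to the family from Observation~\ref{obs:majority}. A convex range that
holds weight more than $1/2$ contains a member of this family, and so it contains one of the three
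points. The last statement follows from the lower bound $\eps_2\geq 4/7$ of Mustafa and
Ray~\cite{MR09}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:net} extends to any Borel probability measure on the plane. Finitely many compact
convex sets of measure more than $1/2$ always form a majority family. Piercing a given compact set
is a closed condition on the compact space $(\Reals^2\cup\{\infty\})^3$, so three points pierce all
of these sets at once. Finally, a convex Borel set of measure more than $1/2$ contains a compact
set of measure more than $1/2$, and hence also the convex hull of that set.
\end{remark}

\section{Strategies for player \texorpdfstring{\Pone}{P}}\label{sec:strategies}

We now turn the net into strategies. Both reductions below are due to De~Azevedo and
Hennebelle~\cite{AH26}, and the Euclidean case of the first one goes back to
Banik~\etal~\cite{BCMS16}. We include the short proofs to keep the paper self-contained.
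Every voter gets weight $1/n$, and several voters may share a location.

\subparagraph{The Voronoi game under an arbitrary norm.}
Voronoi cells need not be convex when the norm is not Euclidean. The following weaker property is
all we need.

\begin{lemma}[\cite{AH26}]\label{lem:halfplane}
Let $\|\cdot\|$ be a norm on $\Reals^2$ and let $p\neq q$. The points $v$ with $\|v-q\|<\|v-p\|$ lie
in an open half-plane that does not contain~$p$.
\end{lemma}
\begin{proof}
Let $u:=q-p$, and let $e$ be a point where the unit ball has a supporting line parallel to~$u$.
Then $e$ and $u$ are linearly independent, and $\|e+tu\|\geq\|e\|$ for all~$t$. So for every
fixed~$s$, the convex function $t\mapsto\|se+tu\|$ has a minimum at $t=0$ and is non-increasing for
$t\leq 0$. Write $v=p+se+tu$. If $t\leq 0$, then
$\|v-q\|=\|se+(t-1)u\|\geq\|se+tu\|=\|v-p\|$. Hence the half-plane $t>0$ has the required property.
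\end{proof}

\begin{theorem}\label{thm:game}
Let $V$ be a set of $n$ voters in $\Reals^2$. Player \Pone can place three points that win at least
$\lceil n/2\rceil$ voters against any single point of player~\Ptwo. The same three points work for
every norm.
\end{theorem}
\begin{proof}
Player \Pone plays the net from Theorem~\ref{thm:net}. By Lemma~\ref{lem:halfplane}, the voters won
by \Ptwo lie in an intersection of open half-planes that contains no point of the net.
This intersection is convex, so it contains at most $n/2$ voters.
\end{proof}

\subparagraph{Elections with a fixed set of candidates.}
In the Euclidean metric, \Pone does not even have to be free to choose its locations.

\begin{theorem}\label{thm:condorcet}
Consider an election with finitely many voters and candidates in $\Reals^2$, in which the voters
rank the candidates by Euclidean distance. Then there is a Condorcet winning set of at most three
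candidates.
\end{theorem}
\begin{proof}
Let $N$ be the net from Theorem~\ref{thm:net}, and form a set $S$ by taking a nearest candidate for
each point of~$N$. Consider a candidate $c\notin S$. The points of the plane that are strictly closer
to $c$ than to every member of $S$ form a convex set. By the choice of $S$ this set contains no point
of~$N$, so it contains at most half of the voters.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We showed that three points pierce all convex sets that hold more than half of a weighted planar
point set. As a result, three points secure half of the voters in the one-round discrete Voronoi
game under any norm, and three candidates do so in any election in the Euclidean plane.

For weak $\frac12$-nets the number three is optimal. For the Voronoi game and for Euclidean elections
we do not determine whether the answer is two or three. A two-point strategy cannot come from nets
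for convex ranges, since $\eps_2=4/7$, so it would have to use the special shape of Voronoi cells.
We also leave open whether $\eps_3$ is exactly $1/2$, and how quickly a net of size three can be
computed.

\end{document}
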